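\documentclass[reqno]{amsart}

\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[P\'olya urns on graphs and hypergraphs]{P\'olya urns on graphs and hypergraphs:\\ the limit for every exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each vertex of a finite hypergraph holds a bin. At every step, each hyperedge gives a ball to one of its bins, selected with probability proportional to the $\alpha$-th power of the number of balls in it. We prove that, for every hypergraph and every $\alpha>0$, the proportions of balls converge almost surely. We also determine the law of the limit up to equivalence: a set has positive probability if and only if the initial conditions that the associated ODE takes to a limit in this set have positive volume.

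If $\alpha>1$, then the ODE has finitely many equilibria and, for all but finitely many $\alpha$, the possible limits are exactly the stable ones. If $\alpha=1$, then the law of the limit is equivalent to Lebesgue measure on an explicit polytope. On a graph of chromatic number $\chi$, some bin stops receiving balls whenever $\alpha>2-2/\chi$, and this bound is sharp. These results prove a conjecture of Bena\"im, Benjamini, Chen and Lima and a conjecture of Alves, Barros and Lima.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

Let $H=(V,E)$ be a finite hypergraph: $V=[m]=\{1,\ldots,m\}$, and $E$ is a list of $N$ non-empty subsets of $V$ that cover $V$. Repeated hyperedges and singletons are allowed. Vertex $i$ holds a bin, which contains $B_i(n)$ balls after step $n$, with $B_i(0)\ge1$. Fix $\alpha>0$. At step $n+1$ each hyperedge $A\in E$, independently of the others, gives one ball to one of its vertices, and it selects $i\in A$ with probability
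\[
\frac{B_i(n)^\alpha}{\sum_{j\in A}B_j(n)^\alpha}\,.
\]
Let $N_0=\sum_iB_i(0)$, $T_n=N_0+nN$ and $x_i(n)=B_i(n)/T_n$. The vector of proportions $x(n)$ lies in the simplex $\Sigma=\{x\in[0,\infty)^m:\sum_i x_i=1\}$.

This process was introduced by Bena\"im, Benjamini, Chen and Lima \cite{BBCL}, on graphs for all $\alpha$ and on hypergraphs for $\alpha=1$. They related it to the ODE $\dot x=F(x)$, where
\begin{equation}\label{eq:F}
F_i(x)=-x_i+\frac1N\sum_{A\ni i}\frac{x_i^\alpha}{\sum_{j\in A}x_j^\alpha}\,.
\end{equation}
Write $x_A=\sum_{i\in A}x_i$. An \emph{equilibrium} is a point $v\in\Sigma$ with $v_A>0$ for all $A\in E$ and $F(v)=0$. Let $\Lambda$ be the set of equilibria. The main result of \cite{BBCL}, their Theorem 1.2, says that on a connected graph all accumulation points of $x(n)$ belong to $\Lambda$ almost surely. It leaves open whether $x(n)$ converges, and which equilibria occur. Our first theorem answers both questions. Let $\Sigma^\circ$ be the set of points of $\Sigma$ with positive entries.

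\begin{theorem}\label{thm:main}
Let $H$ be a finite hypergraph, and let $\alpha>0$.
\begin{enumerate}[(a)]
\item $x(n)$ converges almost surely to a random point $x(\infty)\in\Lambda$.
\item The solution of the ODE starting at any $x\in\Sigma^\circ$ converges to a point $\omega(x)\in\Lambda$, and for every Borel set $W\subset\Sigma$
\[
\P[x(\infty)\in W]>0\iff\omega^{-1}(W)\text{ has positive volume in }\Sigma.
\]
\end{enumerate}
\end{theorem}

In particular, the null sets of the law of $x(\infty)$ do not depend on the initial numbers of balls. If $\alpha<1$, then the limit is a deterministic point of $\Sigma^\circ$, as was shown for graphs in \cite{BBCL}. The next three theorems describe the other exponents.

If $\alpha>1$, then $F$ is $C^1$ near each equilibrium $v$, and $DF(v)$ has real eigenvalues. Call $v$ \emph{stable} if all of them are negative, \emph{unstable} if one of them is positive, and \emph{hyperbolic} if none of them is zero.

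\begin{theorem}\label{thm:finite}
Let $H$ be a finite hypergraph.
\begin{enumerate}[(a)]
\item For every $\alpha>1$, the set $\Lambda$ is finite.
\item There is a finite set $\mathcal E(H)\subset(1,\infty)$ such that, for $\alpha>1$ outside $\mathcal E(H)$, every equilibrium is hyperbolic.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:super}
Let $H$ be a finite hypergraph, and let $\alpha>1$.
\begin{enumerate}[(a)]
\item Almost surely, every bin $i$ with $x_i(\infty)=0$ receives finitely many balls.
\item An equilibrium $v$ satisfies $\P[x(\infty)=v]>0$ if and only if its basin $\omega^{-1}(v)$ has positive volume. This holds if $v$ is stable, and fails if $v$ is unstable.
\end{enumerate}
Hence, for $\alpha\notin\mathcal E(H)$, the possible limits are exactly the stable equilibria.
\end{theorem}

Let $\J$ be the set of maximizers of $\prod_{A\in E}x_A$ on $\Sigma$. It is a convex polytope, possibly a point. Lebesgue measure on $\J$ is taken in the dimension of $\J$; on a point it is the unit mass.

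\begin{theorem}\label{thm:linear}
Let $H$ be a finite hypergraph, and let $\alpha=1$. Then $x(\infty)$ belongs to the relative interior of $\J$ almost surely. Its law and Lebesgue measure on $\J$ are mutually absolutely continuous.
\end{theorem}

The last result concerns graphs. It was conjectured in \cite[\S11]{BBCL} that for each graph $G$ there is $\alpha_0(G)$ such that, for $\alpha>\alpha_0(G)$, the process converges to a boundary point almost surely.

\begin{theorem}\label{thm:graph}
Let $G$ be a finite connected graph with chromatic number $\chi\ge2$.
\begin{enumerate}[(a)]
\item If $\alpha>2-2/\chi$, then almost surely $x(\infty)\notin\Sigma^\circ$ and some bin receives finitely many balls.
\item If $G$ is the complete graph on $m\ge3$ vertices, then $\P[x(\infty)\in\Sigma^\circ]>0$ if and only if $\alpha<2-2/m$.
\end{enumerate}
\end{theorem}

Thus one can take $\alpha_0=1$ for bipartite graphs, and $\alpha_0=2$ is the smallest value that works for all graphs.

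Let us compare these statements with earlier work. On graphs with $\alpha=1$, almost sure convergence was established in \cite{BBCL}, by Chen and Lucas \cite{CL}, and by Lima \cite{Lima}. On hypergraphs with $\alpha=1$, Alves, Barros and Lima \cite{ABL} proved that the limit set is contained in $\J$. They obtained convergence when the incidence matrix is injective on the tangent space of $\Sigma$, and also on the event that the limit set avoids the boundary. They conjectured that convergence always holds, which is the case $\alpha=1$ of Theorem \ref{thm:main}(a).

For $\alpha>1$, the closest results concern the WARM processes of van der Hofstad, Holmes, Kuznetsov and Ruszel \cite{HHKR}, whose vector field is \eqref{eq:F} with weights on the hyperedges. These authors proved that there are finitely many \emph{stable} equilibria, and that on the triangle they lie on the boundary when $\alpha>4/3$. They also conjectured almost sure convergence. Holmes and Kleptsyn \cite{HK} restricted the supports of non-unstable equilibria when $\alpha>2$ and the bins are the edges of a graph. Basu and Bena\"im \cite{BB} proved finiteness, hyperbolicity and convergence for \emph{generic} weights, which gives no information on a prescribed graph. We obtain finiteness and convergence for all weights, see Section \ref{sec:variants}. Two related general results are Bena\"im's convergence criterion for analytic potentials under a spectral condition \cite{B16}, and Pemantle's study of non-hyperbolic limits in dimension one \cite{Pem91}.

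We now outline the proofs. For Theorem \ref{thm:finite}(a) we pass to complex solutions of the equilibrium equations, as was done near the real domain in \cite{HHKR}. The new point is a global estimate: in logarithmic coordinates, all complex solutions lie in a product of half-planes. The maximum principle then forces them to be isolated. Part (b) follows from o-minimality and Ax's theorem \cite{Ax}, in the spirit of \cite{BKW}. Convergence for $\alpha=1$ uses the functions $\sum_iw_i\log x_i$ of \cite{CL,ABL}. The idea of controlling them for all $w$ at once comes from Bena\"im and Tarr\`es \cite{BT}.

To identify the limits, we project the process on the neutral directions of an equilibrium. The projection shadows the orbit of a random point $Z$, as in \cite[\S8]{B99}. We prove that the law of $Z$ is absolutely continuous, uniformly at the scale $n^{-1/2}$, by adapting the Gaussian approximation method of Fournier and Printems \cite{FP} and Debussche and Romito \cite{DR}. It follows that null sets are avoided and, by Lebesgue's density theorem, that sets of positive measure are reached.

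\section{The dynamical approach}\label{sec:dyn}

The letters $C,c$ denote positive constants that may change from line to line, and $|W|$ is the Lebesgue measure of a set $W$. Let $\F_n$ be the sigma-algebra of the first $n$ steps.

\subsection{The recursion}
Let $p^A(x)$ be the probability vector on $A$ with entries $x_i^\alpha/\sum_{j\in A}x_j^\alpha$, viewed in $\R^m$. Then $F(x)=-x+\frac1N\sum_Ap^A(x)$ and, as in \cite{BBCL},
\begin{equation}\label{eq:SA}
x(n+1)-x(n)=\gamma_n\,[F(x(n))+u_n],\qquad \gamma_n=\frac N{T_{n+1}}\le\frac1{n+1}\,,
\end{equation}
where $Nu_n=B(n+1)-B(n)-\sum_Ap^A(x(n))$. The vectors $u_n$ are bounded. Given $\F_n$, they have mean zero and covariance $Q(x(n))/N$, where
\[
Q(x)=\frac1N\sum_{A\in E}\left(\diag p^A(x)-p^A(x)p^A(x)^t\right).
\]
Let $\T$ be the span of the vectors $e_i-e_j$ with $i,j$ in a common hyperedge. For $x\in\Sigma^\circ$, the kernel of $Q(x)$ consists of the vectors that are constant on each hyperedge. Hence its range is $\T$.

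Let $\Delta=\{x\in\Sigma:x_A\ge\frac1{2N}\text{ for all }A\in E\}$, a compact convex set. Since $B_A(n)\ge n+1$, we have $x(n)\in\Delta$ for $n\ge N_0$. Along the ODE we have $\dot x_i\ge-x_i$ and $\dot x_A\ge-x_A+1/N$, so solutions starting in $\Sigma^\circ$ stay there and eventually remain in $\Delta$. If $\alpha\ge1$, then $F$ and $Q$ are Lipschitz on $\Delta$.

Let $P\subset\Delta$ be the polytope of all points $\frac1N\sum_Aq^A$, where $q^A$ is a probability vector on $A$. It contains $\Lambda$. If $v\in\Lambda\cap\Sigma^\circ$, then each $p^A(v)$ is positive on $A$, so $P$ contains a neighborhood of $v$ in $v+\T$.

\begin{lemma}\label{lem:reach}
If $a\in P$, then $\P[\,|x(n)-a|\le C/n\,]>0$ for every $n\ge1$.
\end{lemma}

\begin{proof}
Write $a=\frac1N\sum_Aq^A$. With positive probability, in the first $n$ steps each $A$ gives to each $i\in A$ a number of balls that differs from $nq^A_i$ by at most one.
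\end{proof}

\begin{lemma}\label{lem:trap}
Let $U\subset\R^m$ be open and bounded. Let $h$ be $C^2$ near $\overline U$ and nonnegative on $\Delta$, with $Dh\,F\le0$ on $U\cap\Delta$. If $n$ is large, $x(n)\in U$ and $\sigma=\inf\{k\ge n:x(k)\notin U\}$, then
\[
\E[h(x(\sigma))1_{\{\sigma<\infty\}}|\F_n]\le h(x(n))+C/n.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:SA} and Taylor's formula, $\E[h(x(k+1))|\F_k]\le h(x(k))+Ck^{-2}$ for $n\le k<\sigma$. Sum over $k$ and apply Fatou's lemma.
\end{proof}

\subsection{The limit set}
The Lyapunov function of \cite{BBCL} is
\[
L(x)=-\sum_ix_i+\frac1{\alpha N}\sum_{A\in E}\log\sum_{j\in A}x_j^\alpha.
\]
It satisfies $F_i=x_i\,\partial_iL$, hence $DL\,F=\sum_ix_i(\partial_iL)^2\ge|F|^2$ on $\Sigma$. We need the following form of their limit set theorem.

\begin{lemma}\label{lem:limit}
Let $K\subset\Delta$ be a compact convex set on which $DL$ is H\"older continuous, and assume that $K\cap\Lambda$ is finite. Almost surely, if $x(n)\in K$ for all large $n$, then $x(n)$ converges to a point of $K\cap\Lambda$. The same holds for solutions of the ODE.
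\end{lemma}

\begin{proof}
Let $b>0$ be the H\"older exponent. If $x(n),x(n+1)\in K$, then
\[
L(x(n+1))-L(x(n))\ge\gamma_n|F(x(n))|^2+\gamma_nDL(x(n))u_n-C\gamma_n^{1+b}.
\]
The martingale $\sum_n\gamma_n1_{\{x(n)\in K\}}DL(x(n))u_n$ has bounded second moments, so it converges. Since $L$ is bounded on $K$, we get $\sum_n\gamma_n|F(x(n))|^2<\infty$ on the event considered. Now $F$ is uniformly continuous on $K$, $|x(n+1)-x(n)|\le2\gamma_n$ and $\sum_n\gamma_n=\infty$. Therefore $F(x(n))\to0$. So $x(n)$ approaches the finite set $K\cap\Lambda$ with steps tending to zero, and it converges. For the ODE, use $\frac d{dt}L\ge|F|^2$ in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for $\alpha<1$}
We use the conditional Borel--Cantelli lemma in the following form \cite{Freedman}. If $D_n\in[0,1]$ is $\F_{n+1}$-measurable, then almost surely $\sum_nD_n$ and $\sum_n\E[D_n|\F_n]$ converge or diverge together, and in the second case the ratio of their partial sums tends to one.

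Fix $i\in A\in E$. Let $D_n=B_i(n)^{-\alpha}$ if $A$ selects $i$ at step $n+1$, and $D_n=0$ otherwise. Then $\E[D_n|\F_n]\ge1/(mT_n^\alpha)$, so almost surely for large $n$
\[
\frac{B_i(n)^{1-\alpha}}{1-\alpha}\ge\sum_{k<n}D_k\ge cn^{1-\alpha}.
\]
Similarly, $\dot x_i\ge-x_i+x_i^\alpha/(mN)$ along the ODE. Thus both the process and the solutions in $\Sigma^\circ$ eventually remain in $K=\{x\in\Delta:\min_ix_i\ge c\}$, for some $c>0$. The function $L$ is smooth and strictly concave on $(0,\infty)^m$, and the equilibria in $K$ are critical points of $L$. So there is at most one of them. By Lemma \ref{lem:limit} there is exactly one, and it equals both $x(\infty)$ and every $\omega(x)$.\qed

\section{Equilibria for $\alpha>1$: proof of Theorem \ref{thm:finite}}\label{sec:finite}

In this section $\alpha>1$. Let $v\in\Lambda$ have support $S$. Every hyperedge meets $S$, so we can define the \emph{trace} $H_S=(S,(A\cap S)_{A\in E})$. The restriction $v_S$ is an equilibrium of $H_S$ with positive entries. Let $F^S$ be the vector field of $H_S$. Since $t\mapsto t^\alpha$ has zero derivative at $0$,
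\begin{equation}\label{eq:block}
DF(v)=DF^S(v_S)\oplus(-I).
\end{equation}
If $S=[m]$, then differentiating \eqref{eq:F} gives
\begin{equation}\label{eq:jac}
DF(v)=-I+\alpha\,Q(v)\diag(v)^{-1}.
\end{equation}
Conjugation by $\diag(v)^{1/2}$ makes this matrix symmetric, so it is diagonalizable with real eigenvalues. Its eigenvectors with eigenvalue other than $-1$ belong to $\T$.

There are finitely many traces. By \eqref{eq:block}, it is enough to prove Theorem \ref{thm:finite} for equilibria with positive entries.

\subsection{Finiteness}
Part (a) is the case $\lambda_A=1/N$ of the next proposition.

\begin{proposition}\label{prop:finite}
Let $\alpha>1$, and let $\lambda_A>0$ for $A\in E$. Then the system
\begin{equation}\label{eq:weighted}
v_i=\sum_{A\ni i}\lambda_A\frac{v_i^\alpha}{\sum_{j\in A}v_j^\alpha}\,,\qquad i\in[m],
\end{equation}
has finitely many solutions in $(0,\infty)^m$.
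\end{proposition}

\begin{proof}
For $y\in\C^m$ put $z_i=e^{\alpha y_i}$. Let $\mathcal Z$ be the set of $y\in\C^m$ such that $z_A\ne0$ for all $A\in E$ and
\begin{equation}\label{eq:complex}
e^{(1-\alpha)y_i}=\sum_{A\ni i}\frac{\lambda_A}{z_A}\,,\qquad i\in[m].
\end{equation}
The solutions of \eqref{eq:weighted} correspond, through $v_i=e^{y_i}$, to the real points of $\mathcal Z$.

We claim that $|z_A|\ge c>0$ on $\mathcal Z$ for all $A\in E$. If not, there is a sequence in $\mathcal Z$ along which some $z_A$ tends to zero. Passing to a subsequence, assume that every $|z_i|$ and every $|z_A|$ has a limit in $[0,\infty]$. Let
\[
V_0=\{i:z_i\to0\},\qquad E_0=\{A\in E:z_A\to0\}\ne\emptyset.
\]
Let $\xi$ be the orthogonal projection of $z$ on the subspace of $\C^m$ spanned by the vectors $e_i$, $i\in V_0$, and the indicator vectors of the sets $A\in E_0$. Then $\xi_i=z_i$ for $i\in V_0$, and $\xi_A=z_A$ for $A\in E_0$. These linear forms separate the points of that fixed subspace, so $\xi\to0$. Multiply \eqref{eq:complex} by $\xi_i$ and sum over $i$:
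\begin{equation}\label{eq:pair}
\sum_ie^{(1-\alpha)y_i}\xi_i=\sum_{A\in E}\lambda_A\frac{\xi_A}{z_A}\,.
\end{equation}
The $i$-th term on the left has modulus $|z_i|^{1/\alpha-1}|\xi_i|$. If $i\in V_0$, this equals $|z_i|^{1/\alpha}$ and tends to zero. If $i\notin V_0$, then $|z_i|^{1/\alpha-1}$ is bounded because $\alpha>1$, and again the term tends to zero. On the right, the terms with $A\notin E_0$ tend to zero and the others equal $\lambda_A$. So \eqref{eq:pair} gives $0=\sum_{A\in E_0}\lambda_A$, a contradiction. The claim is proved.

By the claim, $\mathcal Z$ is a closed analytic subset of $\C^m$. Also, the right side of \eqref{eq:complex} is bounded on $\mathcal Z$, so there is $R$ such that $\operatorname{Re}y_i\ge-R$ on $\mathcal Z$ for all $i$. Consider
\[
\varphi(y)=\prod_{i=1}^m\frac1{y_i+R+1}\,.
\]
This function is holomorphic and non-zero near $\mathcal Z$. Each factor has modulus at most one on $\mathcal Z$, so $\varphi(y)\to0$ as $|y|\to\infty$ in $\mathcal Z$. Hence $|\varphi|$ attains its maximum on each connected component of $\mathcal Z$.

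Recall that analytic sets are locally connected, and that a holomorphic function whose modulus attains its maximum on a connected analytic set is constant on it \cite{Chirka}. Thus $\varphi$ is a non-zero constant on each component, and so each component is compact. The same principle, applied to the coordinates, shows that each component is a point. Therefore $\mathcal Z$ is closed and discrete. Its real points satisfy $-R\le y_i\le\log\sum_A\lambda_A$, so there are finitely many of them.
\end{proof}

For $\alpha>1$, $DL$ is H\"older continuous on $\Delta$. Lemma \ref{lem:limit} with $K=\Delta$ now shows that $x(\infty)$ and $\omega(x)$ exist and belong to $\Lambda$.

\subsection{Hyperbolicity}
We use two known results.
\begin{enumerate}[(i)]
\item If $X\subset\R\times\R^m$ is definable in the real field with exponentiation and has infinite projection on $\R$, then $X$ contains the graph of a real analytic map defined on an open interval. This follows from o-minimality \cite{Wilkie} and analytic cell decomposition \cite{DM}.
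\item (Ax \cite{Ax}) If $h_1,\ldots,h_k$, $k\ge1$, are real analytic functions on an interval, linearly independent over $\mathbb Q$ modulo constants, then $\R(h_1,\ldots,h_k,e^{h_1},\ldots,e^{h_k})$ has transcendence degree at least $k+1$ over $\R$.
\end{enumerate}

Let $X$ be the set of $(\alpha,y)\in(1,\infty)\times\R^m$ such that $(e^{y_1},\ldots,e^{y_m})$ is a non-hyperbolic equilibrium for the exponent $\alpha$. Suppose that infinitely many $\alpha$ occur. By (i), $X$ contains the graph of an analytic map $y(\alpha)$. We regard $\alpha$, $y_i$, $v_i=e^{y_i}$ and $z_i=e^{\alpha y_i}$ as elements of the field of meromorphic functions on its interval of definition.

The equilibrium equations $v_i=\frac1N\sum_{A\ni i}z_i/z_A$ show that $v_i\in\R(z)$. The entries of $Q(v)$ also belong to $\R(z)$. By \eqref{eq:jac}, $\alpha$ is a root of the polynomial $t\mapsto\det(I-tQ(v)\diag(v)^{-1})$, whose constant term is $1$. So $\alpha$ is algebraic over $\R(z)$. In particular, $z$ is not constant.

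Consider the $\mathbb Q$-span of $\alpha y_1,\ldots,\alpha y_m$ modulo constants, and choose a basis among these functions. It has $a\ge1$ elements. Complete it, with functions $y_j$, $j\in J$, to a basis of the span of all the $\alpha y_i$ and $y_i$ modulo constants. By (ii), the field $\mathbb K=\R(\alpha,y,v,z)$ has transcendence degree at least $a+\#J+1$.

On the other hand, each $z_i$ is a constant times a product of rational powers of $a$ fixed ones. Hence $\R(z)$, and with it $\R(\alpha,v,z)$, has transcendence degree at most $a$. For each $i\notin J$ there is a relation
\[
y_i=c_i+\sum_{j\in J}r_{ij}y_j+\alpha\sum_{k=1}^ms_{ik}y_k,\qquad c_i\in\R,\quad r_{ij},s_{ik}\in\mathbb Q.
\]
These relations form a linear system for $(y_i)_{i\notin J}$ with matrix $I-\alpha(s_{ik})_{i,k\notin J}$. Its determinant is a polynomial in $\alpha$ with constant term $1$, so it is invertible over $\R(\alpha)$. Thus $\mathbb K$ is generated over $\R(\alpha,v,z)$ by the $y_j$, $j\in J$, and has transcendence degree at most $a+\#J$. This contradiction proves part (b).\qed

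\section{Absolute continuity in the neutral directions}\label{sec:ac}

In this section $\alpha\ge1$. Let $\kappa\ge1$ be a Lipschitz constant for $F$ on $\Delta$, and put $\ve=1/(40\kappa)$. These numbers do not depend on the initial configuration.

\begin{definition}[Slow variable]
A \emph{slow variable} at $v\in\Lambda$ is a $C^2$ map $\pi$ from a neighborhood of $v$ in $\R^m$ to $\R^d$, together with a compactly supported $C^2$ vector field $\Theta$ on $\R^d$, such that:
\begin{enumerate}[(i)]
\item $D\pi\,F=\Theta\circ\pi$ on $\Delta$ near $v$, and $\|D\Theta\|\le\ve$ on $\R^d$;
\item $D\pi(v)Q(v)D\pi(v)^t$ is positive definite.
\end{enumerate}
We denote the flow of $\Theta$ by $\Psi_t$.
\end{definition}

We allow $d=0$. In that case $\R^d$ is a point of measure one, and the statements below are trivial.

\begin{proposition}\label{prop:ac}
Let $(\pi,\Theta)$ be a slow variable at $v$. There are an open ball $U$ around $v$ and a constant $C$ with the following property. Let $n$ be large, and condition on any history up to step $n$ with $x(n)\in U$. Put $\sigma=\inf\{k\ge n:x(k)\notin U\}$ and $t_k=\gamma_n+\cdots+\gamma_{k-1}$. Then, on an extension of the probability space, there is a random vector $Z\in\R^d$ such that:
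\begin{enumerate}[(a)]
\item $\E\big[\sup_{n\le k\le\sigma}|\pi(x(k))-\Psi_{t_k}(Z)|\big]\le Cn^{-1/2}$, and $\pi(x(k))-\Psi_{t_k}(Z)\to0$ almost surely on $\{\sigma=\infty\}$;
\item for every Borel set $W\subset\R^d$ and every integer $j\ge0$,
\[
\P[Z\in W]\le C\big(2^{jd}n^{d/2}|W|+2^{-j\ve}\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
All constants below are independent of $n$ and of the history.

\medskip\noindent{\bf Step 1: continuing $\pi(x(k))$ after time $\sigma$.}
Choose concentric balls $U,U'$ around $v$, with $\overline U\subset U'$ and $\overline{U'}$ in the domain of $\pi$, such that (i) holds and $D\pi\,Q\,D\pi^t$ is uniformly positive definite on $U'\cap\Delta$. Let $\beta:\R^m\to[0,1]$ be Lipschitz, equal to $1$ on $U$ and to $0$ outside $U'$. Let $\eta_k$ be independent uniform elements of $\{-1,1\}^d$, independent of the urn, and include $\eta_k$ in $\F_{k+1}$. Put
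\[
\zeta_k=\beta(x(k))D\pi(x(k))u_k+(1-\beta(x(k)))\eta_k.
\]
These are bounded martingale differences. Their conditional covariance is $\Gamma(x(k))$, where $\Gamma=\beta^2N^{-1}D\pi\,Q\,D\pi^t+(1-\beta)^2I$ is Lipschitz and uniformly positive definite on $\Delta$. If $x(k)\in U$, let
\[
\rho_k=\pi(x(k+1))-\pi(x(k))-D\pi(x(k))(x(k+1)-x(k)),
\]
and otherwise let $\rho_k=0$. Then $\rho_k=O(k^{-2})$. Define $Y_n=\pi(x(n))$ and
\begin{equation}\label{eq:Y}
Y_{k+1}=Y_k+\gamma_k[\Theta(Y_k)+\zeta_k]+\rho_k.
\end{equation}
By \eqref{eq:SA} and (i), $Y_k=\pi(x(k))$ for $n\le k\le\sigma$.

\medskip\noindent{\bf Step 2: construction of $Z$.}
Gronwall's inequality gives $\|D\Psi_t\|\le e^{\ve|t|}$ and $\|D^2\Psi_t\|\le Ce^{2\ve|t|}$ for $t\in\R$. Also $e^{t_k}\le k/n$. Put $Z_k=\Psi_{-t_k}(Y_k)$. By \eqref{eq:Y}, $\Psi_{-\gamma_k}(Y_{k+1})=Y_k+\gamma_k\zeta_k+O(k^{-2})$. Hence
\begin{equation}\label{eq:Z}
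Z_{k+1}-Z_k=\mu_k+O\big(k^{-2}(k/n)^{2\ve}\big),\qquad \mu_k=\gamma_kD\Psi_{-t_k}(Y_k)\zeta_k.
\end{equation}
The $\mu_k$ are martingale differences with $|\mu_k|\le Ck^{-1}(k/n)^\ve$. So $Z=\lim Z_k$ exists almost surely and, by Doob's inequality,
\[
\E\Big[\sup_{k\ge\ell}|Z_k-Z|\Big]\le C\ell^{-1/2}(\ell/n)^{2\ve},\qquad\ell\ge n.
\]
Since $|Y_k-\Psi_{t_k}(Z)|\le(k/n)^\ve|Z_k-Z|$, the supremum of $|Y_k-\Psi_{t_k}(Z)|$ over $2^jn\le k\le2^{j+1}n$ has expectation at most $Cn^{-1/2}2^{-j(1/2-3\ve)}$. Summing over $j$ proves (a).

\medskip\noindent{\bf Step 3: the covariances can be predicted.}
Fix $\ell\ge n$, put $R=\ell/n$, and write $\E_\ell=\E[\,\cdot\,|\F_\ell]$. Let $X_k=(x(k),Y_k)$. The conditional covariance of $\mu_k$ is $V_k(X_k)$, where
\[
V_k(x,y)=\gamma_k^2\,D\Psi_{-t_k}(y)\,\Gamma(x)\,D\Psi_{-t_k}(y)^t.
\]
On $\Delta\times\R^d$, the map $V_k$ has Lipschitz constant at most $Ck^{-2}(k/n)^{3\ve}$, and
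\begin{equation}\label{eq:V}
ck^{-2}(k/n)^{-2\ve}I\le V_k\le Ck^{-2}(k/n)^{2\ve}I.
\end{equation}
Let $\overline X_k$, $k\ge\ell$, solve the recursions \eqref{eq:SA} and \eqref{eq:Y} with $u_k,\zeta_k,\rho_k$ deleted and $\overline X_\ell=X_\ell$. This sequence is $\F_\ell$-measurable. It stays in $\Delta\times\R^d$, because $x+F(x)\in P$ and $\Delta$ is convex. The sum of the deleted terms from $\ell$ to any $k$ has expected norm at most $C\ell^{-1/2}$, so the discrete Gronwall inequality gives $\E_\ell|X_k-\overline X_k|\le C\ell^{-1/2}(k/\ell)^\kappa$. Using $\min(1,t)\le t^{1/(2\kappa)}$, Jensen's inequality and $1/(4\kappa)=10\ve$, we get
\[
\E_\ell\min(1,|X_k-\overline X_k|)\le C\ell^{-10\ve}(k/\ell)^{1/2}.
\]
Therefore
\begin{equation}\label{eq:predict}
\sum_{k\ge\ell}\E_\ell\|V_k(X_k)-V_k(\overline X_k)\|\le C\ell^{-1-10\ve}R^{3\ve}.
\end{equation}

\medskip\noindent{\bf Step 4: Gaussian approximation.}
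Given $\F_\ell$, let $g_k$, $k\ge\ell$, be independent centered Gaussian vectors with covariances $V_k(\overline X_k)$, and let $g=\sum_{k\ge\ell}g_k$. We claim that, if $\varphi$ and its first three derivatives are bounded, then
\begin{multline}\label{eq:clt}
|\E_\ell\varphi(Z)-\E_\ell\varphi(Z_\ell+g)|\\
\le CR^{3\ve}\big(\ell^{-1}\|D\varphi\|_\infty+\ell^{-1-10\ve}\|D^2\varphi\|_\infty+\ell^{-2}\|D^3\varphi\|_\infty\big).
\end{multline}
We use Lindeberg's replacement argument. Put $M_k=Z_\ell+\mu_\ell+\cdots+\mu_{k-1}$. By \eqref{eq:Z}, $|Z-M_\infty|\le C\ell^{-1}R^{2\ve}$, which accounts for the first term. Let $\varphi_k(z)=\E_\ell\varphi(z+\sum_{i\ge k}g_i)$. Then $\varphi_k(M_k)$ is the average of $\varphi_{k+1}(M_k+g_k)$ over $g_k$. Expanding $\varphi_{k+1}$ to second order at $M_k$, we see that $|\E[\varphi_{k+1}(M_{k+1})|\F_k]-\varphi_k(M_k)|$ is at most
\[
C\|D^2\varphi\|_\infty\|V_k(X_k)-V_k(\overline X_k)\|+C\|D^3\varphi\|_\infty k^{-3}(k/n)^{3\ve}.
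\]
Sum over $k\ge\ell$ and use \eqref{eq:predict}. Since $\varphi_k(M_k)\to\varphi(M_\infty)$ boundedly, \eqref{eq:clt} follows.

\medskip\noindent{\bf Step 5: comparing consecutive scales.}
By outer regularity, it is enough to prove (b) for open $W$. Let $\mathcal N$ be an independent standard Gaussian vector, and put $\psi_r(z)=\P[z+r\mathcal N\in W]$. Then
\[
\|D^i\psi_r\|_\infty\le Cr^{-i}\ \ (i\le3),\qquad\psi_r\le r^{-d}|W|,\qquad\liminf_{r\to0}\psi_r\ge1_W.
\]
Take $R=2^j$, $\ell=2^jn$ and $r_j=\ell^{-1/2}R^{-2\ve}$, and let $r\in[r_j/2,r_j]$. For $\varphi=\psi_r$, the right side of \eqref{eq:clt} is at most $CR^{9\ve}\ell^{-10\ve}\le CR^{-\ve}$.

By \eqref{eq:V}, the covariance of $g$ is at least $c\ell^{-1}R^{-2\ve}I$. So, given $\F_\ell$, the laws of $g$ and $g+r\mathcal N$ are at total variation distance at most $Cr\ell^{1/2}R^\ve\le CR^{-\ve}$. Together these bounds give
\[
\big|\E\psi_r(Z)-\P[Z_\ell+g\in W]\big|\le C2^{-j\ve}.
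\]
This applies to both $r=r_j$ and $r=r_{j+1}$, so $|\E\psi_{r_{j+1}}(Z)-\E\psi_{r_j}(Z)|\le C2^{-j\ve}$. By Fatou's lemma,
\[
\P[Z\in W]\le\liminf_{i\to\infty}\E\psi_{r_i}(Z)\le\E\psi_{r_j}(Z)+C2^{-j\ve}\le r_j^{-d}|W|+C2^{-j\ve}.
\]
Since $r_j\ge2^{-j}n^{-1/2}$, this proves (b).
\end{proof}

\begin{corollary}\label{cor:ac}
In the setting of Proposition \ref{prop:ac}, let $W\subset\R^d$ be a Borel set.
\begin{enumerate}[(a)]
\item If $|W|=0$, then $\P[Z\in W]=0$.
\item Let $a\in U$ be such that $\pi(a)$ is a Lebesgue density point of $W$. If for each $n$ we condition on a history with $x(n)=a+O(1/n)$, then $\P[Z\in W]\to1$ as $n\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), let $j\to\infty$. For (b), let $D_n$ be the ball of radius $bn^{-1/2}$ around $\pi(a)$. Proposition \ref{prop:ac}(a) with $k=n$ gives $\P[Z\notin D_n]\le C/b$. Since $n^{d/2}|D_n\setminus W|\to0$, Proposition \ref{prop:ac}(b) gives $\limsup_n\P[Z\notin W]\le C/b+C2^{-j\ve}$. Let $b,j\to\infty$.
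\end{proof}

\section{The case $\alpha=1$: proof of Theorem \ref{thm:linear}}\label{sec:linear}

Here we prove Theorem \ref{thm:linear} together with the case $\alpha=1$ of Theorem \ref{thm:main}. On $\Sigma$ we have $L(x)=-1+\frac1N\sum_A\log x_A$ and
\[
F_i(x)=x_i(g_i(x)-1),\qquad g_i(x)=\frac1N\sum_{A\ni i}\frac1{x_A}\,.
\]
By strict concavity of the logarithm, the numbers $w_A$ are the same for all $w\in\J$, and $\J$ is the set of points of $\Sigma$ with these sums. If $w\in\J$, then the $g_i(w)$ with $w_i>0$ are equal to one another, and $\sum_iw_ig_i(w)=1$. Hence $\J\subset\Lambda\subset P$.

Let $S$ be the union of the supports of the points of $\J$. The relative interior of $\J$ is $\J^\circ=\{w\in\J:w_i>0\text{ for all }i\in S\}$. It is an open subset of a translate of
\[
K=\Big\{\xi\in\R^S\subset\R^m:\sum_i\xi_i=0\text{ and }\xi_A=0\text{ for all }A\in E\Big\}.
\]
For $w\in\J$, let $h_w(x)=\sum_{i:w_i>0}w_i\log(w_i/x_i)$. Pinsker's inequality gives $h_w(x)\ge|x-w|^2/2$ on $\Sigma$. Since $t-1\ge\log t$,
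\begin{equation}\label{eq:entropy}
-Dh_w\,F(x)=\sum_iw_i(g_i(x)-1)=\frac1N\sum_A\Big(\frac{w_A}{x_A}-1\Big)\ge L(w)-L(x)\ge0.
\end{equation}

\subsection{Convergence}
The next lemma holds even for coordinates that tend to zero.

\begin{lemma}\label{lem:log}
For each $i$, the sequence $\log x_i(n)-\sum_{k<n}\frac N{T_k}\big(g_i(x(k))-1\big)$ has a finite limit almost surely.
\end{lemma}

\begin{proof}
Let $\phi(b)=\sum_{1\le k<b}1/k$ and $D_n=\phi(B_i(n+1))-\phi(B_i(n))$. With $b=B_i(n)$ and $\nu=B_i(n+1)-b$, we have
\[
0\le\frac\nu b-D_n\le\frac{\nu(\nu-1)}{2b^2}\,.
\]
Given $\F_n$, $\nu$ is a sum of independent Bernoulli variables with means $b/B_A(n)$, $A\ni i$. So $\E[\nu(\nu-1)|\F_n]\le\E[\nu|\F_n]^2\le b^2N^2/(n+1)^2$, and
\[
\E[D_n|\F_n]=\frac N{T_n}\,g_i(x(n))+O((n+1)^{-2}).
\]
By the Cauchy--Schwarz inequality, $\sum_nD_n^2\le N\sum_{k\ge1}k^{-2}$. Hence the martingale $\sum_n(D_n-\E[D_n|\F_n])$ converges, and so does $\phi(B_i(n))-\sum_{k<n}\frac N{T_k}g_i(x(k))$. Since $g_i\ge1/N$, this implies $B_i(n)\to\infty$. Finally, both $\phi(B_i(n))-\log B_i(n)$ and $\log T_n-\sum_{k<n}N/T_k$ converge.
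\end{proof}

Fix a realization for which the lemma holds for all $i$. Then, for every $w\in\J$,
\[
h_w(x(n))+\sum_{k<n}\frac N{T_k}\sum_iw_i\big(g_i(x(k))-1\big)
\]
has a finite limit. The first term is nonnegative, and by \eqref{eq:entropy} so are the terms of the series. Thus $h_w(x(n))$ has a finite limit for every $w\in\J$, and $\sum_k(\max_\Sigma L-L(x(k)))/T_k<\infty$.

The second fact shows that $x(n)$ has an accumulation point $w^*\in\J$. Then $h_{w^*}(x(n))$ tends to zero along a subsequence, hence along the whole sequence, and so $x(n)\to w^*$. Since $h_w(x(n))$ is bounded for $w\in\J^\circ$, we have $w^*\in\J^\circ$.

Along the ODE, $\frac d{dt}\log x_i=g_i(x)-1$. The same argument shows that $\omega(x)$ exists and belongs to $\J^\circ$ for all $x\in\Sigma^\circ$.

\subsection{The law of the limit}
Let $\pi(x)$ be the orthogonal projection of $(\log x_i)_{i\in S}$ on $K\cong\R^d$. For $\xi\in K$ we have $\sum_i\xi_i(g_i(x)-1)=0$, so $D\pi\,F=0$.

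Multiplying each $x_i$ by $e^{\xi_i}$, where $\xi\in K$, and normalizing adds $\xi$ to $\pi(x)$. Hence $\pi:\Sigma^\circ\to K$ is a surjective submersion. Since $\pi\circ\omega=\pi$, the map $\pi|_{\J^\circ}$ is onto $K$. It is injective and has invertible derivative, because for distinct $w,w'\in\J^\circ$ and non-zero $\xi\in K$
\begin{align*}
\langle w-w',\pi(w)-\pi(w')\rangle&=\sum_{i\in S}(w_i-w_i')(\log w_i-\log w_i')>0,\\
\langle\xi,D\pi(w)\xi\rangle&=\sum_{i\in S}\xi_i^2/w_i>0.
\end{align*}
So $\pi|_{\J^\circ}$ is a diffeomorphism onto $K$, and $\omega=(\pi|_{\J^\circ})^{-1}\circ\pi$ is a surjective submersion onto $\J^\circ$. Consequently, for a Borel set $W\subset\J^\circ$, the sets $W$, $\pi(W)$ and $\omega^{-1}(W)$ are either all null or all of positive measure. It remains to show that $\P[x(\infty)\in W]>0$ exactly in the second case.

The pair $(\pi,0)$ is a slow variable at every $v\in\J^\circ$. Indeed, for non-zero $\xi\in K$, the vector $\theta=D\pi(v)^t\xi$ has entries $\xi_i/v_i$ on $S$ and zero elsewhere, so
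\[
\langle Q(v)\theta,\theta\rangle=\sum_{i\in S}\frac{\xi_i^2}{v_i}-\frac1N\sum_A\Big(\frac{\xi_A}{v_A}\Big)^2=\sum_{i\in S}\frac{\xi_i^2}{v_i}>0.
\]
Here $\Psi_t$ is the identity, so $Z=\pi(x(\infty))$ on $\{\sigma=\infty\}$ in Proposition \ref{prop:ac}.

Suppose that $|\pi(W)|=0$. Cover $\J^\circ$ by countably many of the balls $U$ given by that proposition. Almost surely, the process stays in one of them from some step $n$ on. For each ball and each large $n$, Corollary \ref{cor:ac}(a) shows that the probability of doing so and converging to a point of $W$ is zero. Hence $\P[x(\infty)\in W]=0$.

Suppose that $|\pi(W)|>0$. Choose $v\in W$ such that $\pi(v)$ is a density point of $\pi(W)$, and let $U$ be the ball around $v$. By Lemma \ref{lem:reach}, we can condition on a history with $x(n)=v+O(1/n)$. By \eqref{eq:entropy}, Lemma \ref{lem:trap} applies to $h_v$, and it gives $\P[\sigma<\infty]=O(1/n)$. By Corollary \ref{cor:ac}(b), $\P[Z\in\pi(W)]\to1$. So, for large $n$, with positive probability $\pi(x(\infty))\in\pi(W)$, that is, $x(\infty)\in W$.\qed

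\section{The case $\alpha>1$: proof of Theorem \ref{thm:super}}\label{sec:super}

Let $\alpha>1$. By Section \ref{sec:finite}, $\Lambda$ is finite and both $x(\infty)$ and $\omega$ exist. So Theorem \ref{thm:super} will also complete the proof of Theorem \ref{thm:main}.

\subsection{Bins with vanishing proportion}
We first prove part (a). For $k\ge N_0$,
\[
\E[B_i(k+1)-B_i(k)|\F_k]\le Cx_i(k)^\alpha\le Cx_i(k)^{\alpha-1}B_i(k)/k.
\]
Fix $0<a<1-1/\alpha$, and then $\eta>0$ with $C\eta^{\alpha-1}\le a$. For $n\ge N_0$, the sequence $B_i(k)\prod_{j=n}^{k-1}(1+a/j)^{-1}$, $k\ge n$, stopped when $x_i(k)>\eta$, is a nonnegative supermartingale. So it is bounded almost surely. It follows that $B_i(k)=O(k^a)$ almost surely on $\{x_i(\infty)=0\}$. Then $\sum_kx_i(k)^\alpha<\infty$, because $\alpha(1-a)>1$. By the conditional Borel--Cantelli lemma, bin $i$ receives finitely many balls. This proves (a).

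From now on, fix $v\in\Lambda$ with support $S$.

\begin{lemma}\label{lem:trace}
If the urn on $H_S$ converges to $v_S$ with positive probability from every initial configuration, then $\P[x(\infty)=v]>0$. If it does so with probability zero from every initial configuration, then $\P[x(\infty)=v]=0$.
\end{lemma}

\begin{proof}
Let $\mathcal R_n$ be the event that no bin outside $S$ receives a ball after step $n$. By part (a), $\{x(\infty)=v\}\subset\bigcup_n\mathcal R_n$ up to a null set. Condition on $\F_n$ and compare transition probabilities. The law of $(B_i(k))_{i\in S,k\ge n}$, restricted to $\mathcal R_n$, has density
\[
\prod_{k\ge n}\prod_{A\in E}\frac{\sum_{i\in A\cap S}B_i(k)^\alpha}{\sum_{i\in A\cap S}B_i(k)^\alpha+\sum_{i\in A\setminus S}B_i(n)^\alpha}
\]
with respect to the law of the urn on $H_S$ started at $(B_i(n))_{i\in S}$. This density is positive, because $B_{A\cap S}(k)\ge k-n+1$ and $\alpha>1$. On $\mathcal R_n$, convergence to $v$ in $H$ is the same as convergence to $v_S$ in $H_S$. Both statements follow.
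\end{proof}

\subsection{A smooth extension of the ODE}
It is convenient to consider the ODE on all of $(0,\infty)^m$. If $x(t)$ is a solution and $\tau=\sum_ix_i$, then $\dot\tau=1-\tau$ and $\frac d{dt}(x/\tau)=F(x/\tau)/\tau$. So all solutions converge, and the basin of $v$ in $(0,\infty)^m$ is the cone over $\omega^{-1}(v)$. We may therefore measure the basin in $\R^m$.

If $S\ne[m]$, then $F$ may fail to be $C^2$ at $v$. To avoid this problem we add variables $s_i$, $i\notin S$. Put $z_i=x_i^\alpha$ for $i\in S$, $z_i=x_is_i$ for $i\notin S$, and $g_i=\frac1N\sum_{A\ni i}1/z_A$. The system
\begin{equation}\label{eq:ext}
\dot x_i=-x_i+z_ig_i\quad(i\in[m]),\qquad\dot s_i=(\alpha-1)s_i(-1+s_ig_i)\quad(i\notin S)
\end{equation}
is $C^\infty$ near $\hat v=(v,0)$. The map $\iota(x)=(x,(x_i^{\alpha-1})_{i\notin S})$ takes solutions of our ODE to solutions of \eqref{eq:ext}. The subspace $\R^S$, on which $x_i=s_i=0$ for $i\notin S$, is invariant, and there \eqref{eq:ext} is the ODE of $H_S$. The linearization at $\hat v$ is
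\begin{equation}\label{eq:extlin}
DF^S(v_S)\oplus(-I)\oplus(1-\alpha)I.
\end{equation}

\subsection{Unstable equilibria}
Let $v$ be unstable. By the center-stable manifold theorem \cite[Chapter 5, Appendix III]{Shub}, the solutions of \eqref{eq:ext} that converge to $\hat v$ eventually lie in a $C^1$ manifold tangent at $\hat v$ to the sum of the eigenspaces with nonpositive eigenvalue. This manifold is contained in the zero set of a $C^1$ function $\psi$ whose derivative along an unstable eigenvector is non-zero. By \eqref{eq:extlin}, this eigenvector lies in $\R^S$. Fixing the coordinates outside $S$ and using Fubini's theorem, we see that $\{x\text{ near }v:\psi(\iota(x))=0\}$ is null. The basin of $v$ is covered by the preimages of this set under the time-$k$ maps of the ODE, $k\in\mathbb N$. These maps are local diffeomorphisms, so the basin is null.

For the process we use the following classical result of Pemantle \cite{Pem90} and of Brandi\`ere and Duflo \cite[Theorem 1]{BD}; see also \cite[\S4]{B16} and \cite{RT}.

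\begin{theorem}\label{thm:pem}
Let $x(n)$ satisfy \eqref{eq:SA} in an affine space, where $n\gamma_n\to1$ and $F$ is smooth near a zero $v$. Assume that the $u_n$ are bounded martingale differences, with conditional covariance uniformly positive definite when $x(n)$ is near $v$. If $DF(v)$ has an eigenvalue with positive real part, then $\P[x(n)\to v]=0$.
\end{theorem}

By Lemma \ref{lem:trace} and \eqref{eq:block}, we may assume that $S=[m]$. Each connected component of $H$ evolves as an urn of its own. By \eqref{eq:jac}, $DF(v)$ is the direct sum of the Jacobians of these urns at the normalized restrictions of $v$. So we may also assume that $H$ is connected. Then $\T$ is the tangent space of $\Sigma$, it contains an unstable eigenvector, and $Q(v)$ is positive definite on it. Theorem \ref{thm:pem} gives $\P[x(\infty)=v]=0$.

\subsection{Equilibria that are not unstable}
The next lemma is a standard form of the reduction to a center manifold. We include a proof because we need $C^2$ regularity.

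\begin{lemma}\label{lem:reduction}
Let $X$ be a $C^\infty$ vector field near the origin of $E^c\oplus E^s$, with $X(0)=0$ and $DX(0)=0\oplus M_0$. Assume that $\langle M_0w,w\rangle\le-2\lambda|w|^2$ on $E^s$, with $\lambda>0$. For every $\ve>0$ there are a compactly supported $C^2$ vector field $\Theta$ on $E^c$ with $\|D\Theta\|\le\ve$, and a $C^2$ map $\pi$ with values in $E^c$, such that $D\pi\,X=\Theta\circ\pi$ near $0$. Moreover $\pi(0)=0$, and $D\pi(0)$ is the projection on $E^c$ along $E^s$.
\end{lemma}

\begin{proof}
Straighten a local center manifold of class $C^6$ \cite{Shub} by a change of coordinates tangent to the identity. The system becomes
\[
\dot y=a(y,w),\qquad\dot w=M(y,w)w,
\]
with $a,M$ of class $C^4$, $a(0)=0$, $Da(0)=0$ and $M(0)=M_0$. Given a small $\eta\le\min(\ve,\lambda)$, multiply $a$ and $M-M_0$ by a cutoff at a small enough scale. We obtain a global system, unchanged near $0$, that differs from its linear part by an $\eta$-Lipschitz map and has $\|M-M_0\|\le\eta$. Let $(y_t,w_t)$ be its flow. Put $\Theta=a(\cdot,0)$, with flow $\Psi_t$.

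We differentiate with respect to the initial condition, which ranges over a bounded set. By Gronwall's inequality, for $t\ge0$ the derivatives of order $1\le j\le3$ of $(y_t,w_t)$ and of $\Psi_{-t}$ are $O(e^{j\eta t})$. Since $\langle Mw,w\rangle\le-\lambda|w|^2$, differentiating $\dot w=Mw$ shows that $w_t$ and its first two derivatives are $O(e^{(2\eta-\lambda)t})$. Now
\[
\frac d{dt}\Psi_{-t}(y_t)=D\Psi_{-t}(y_t)\,[a(y_t,w_t)-a(y_t,0)],
\]
and the bracket equals $\tilde a(y_t,w_t)w_t$, with $\tilde a$ bounded in $C^2$. So this expression has $C^2$ norm $O(e^{-\lambda t/2})$ if $\eta$ is small. Thus $\pi=\lim_{t\to\infty}\Psi_{-t}(y_t)$ exists and is $C^2$. It satisfies $\pi(y_t,w_t)=\Psi_t(\pi(y_0,w_0))$, which gives $D\pi\,X=\Theta\circ\pi$ near $0$. Each map $\Psi_{-t}(y_t)$ vanishes at $0$ and has the projection as its derivative there, so the same holds for $\pi$.
\end{proof}

Assume that $v$ is not unstable. Apply the lemma to \eqref{eq:ext} at $\hat v$, with the constant $\ve$ that Section \ref{sec:ac} assigns to $H_S$. Here $E^c=\ker DF^S(v_S)\cong\R^d$ is contained in $\R^S$, $E^s$ is the sum of the other eigenspaces of \eqref{eq:extlin}, and we use an inner product for which the eigenspaces are orthogonal.

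Let $w$ be the $E^s$-component of $(x,s)-\hat v$. Then $(\pi,w)$ is a system of coordinates near $\hat v$. Consider the box $\mathcal B=\{|\pi|<\delta,\ |w|<\delta\}$. In it, $\frac d{dt}|w|^2\le-4\lambda|w|^2+C\delta^2|w|$, with $C$ independent of $\delta$. Choose $\delta$ so small that
\begin{equation}\label{eq:box}
\frac d{dt}|w|^2<0\quad\text{on }\mathcal B\cap\{|w|\ge\delta/2\},
\end{equation}
and that $v$ is the only equilibrium in $\iota^{-1}(\overline{\mathcal B})$. Define
\[
W=\Big\{y\in\R^d:\lim_{t\to\infty}\Psi_t(y)=0\Big\},\qquad W_\eta=\Big\{y\in W:\sup_{t\ge0}|\Psi_t(y)|\le\eta\Big\}.
\]
For each $\eta>0$ we have $W=\bigcup_{k\in\mathbb N}\Psi_{-k}(W_\eta)$. So $|W|>0$ implies $|W_\eta|>0$.

\medskip\noindent{\bf Claim 1.} The basin of $v$ has positive volume if and only if $|W|>0$.

\medskip
Fix the coordinates $x_i$, $i\notin S$, at small values. As a function of the remaining coordinates, $\pi(\iota(x))$ is a submersion on a small ball around $v_S$, and its image contains a neighborhood of $0$. By the inverse function theorem, the ball and the neighborhood can be chosen independently of the fixed values.

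If $|W|=0$, then $\{x\text{ near }v:\pi(\iota(x))\in W\}$ is null by Fubini's theorem. Every solution that converges to $v$ eventually lies in this set, so the basin is null. If $|W|>0$, then for small $\eta<\delta$ the set $\{x:\iota(x)\in\mathcal B,\ \pi(\iota(x))\in W_\eta\}$ has positive volume. By \eqref{eq:box}, solutions starting in it never leave $\iota^{-1}(\mathcal B)$. They converge to an equilibrium, which must be $v$.

\medskip\noindent{\bf Claim 2.} From any initial configuration, the urn on $H_S$ converges to $v_S$ with positive probability if and only if $|W|>0$.

\medskip
In this proof $x(n)$, $Q$, $P$ and $\T$ refer to $H_S$, and we restrict $\pi$ and $w$ to $\R^S$. By \eqref{eq:jac}, $E^c\subset\T$, so $D\pi(v_S)$ maps $\T$ onto $\R^d$. Since $\T$ is the range of the positive semidefinite matrix $Q(v_S)$, it follows that $(\pi,\Theta)$ is a slow variable at $v_S$. Let $U$ be the ball of Proposition \ref{prop:ac}, and reduce $\delta$ so that $\mathcal B\cap\R^S\subset U$.

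Suppose that $|W|=0$. If $x(k)\to v_S$, then for some large $n$ we have $x(n)\in U$ and $\sigma=\infty$. Then $\Psi_{t_k}(Z)\to0$. Since $\Theta$ is bounded and $t_{k+1}-t_k\to0$, this means that $Z\in W$. By Corollary \ref{cor:ac}(a), this has probability zero for each $n$.

Suppose that $|W|>0$. Take a small $\eta\le\delta/4$ and a density point $y$ of $W_\eta$. The restriction of $\pi$ to $v_S+E^c$ is a local diffeomorphism, so $y=\pi(a)$ for some $a\in v_S+E^c$ close to $v_S$. Then $w(a)=0$, and $a\in P$ because $E^c\subset\T$. By Lemma \ref{lem:reach}, we can condition on a history with $x(n)=a+O(1/n)$. Let $\sigma'\le\sigma$ be the first exit time from $\mathcal B$ after step $n$.

By Proposition \ref{prop:ac}(a) and Corollary \ref{cor:ac}(b), with probability tending to one we have $Z\in W_\eta$ and $|\pi(x(k))|\le\delta/2$ for all $n\le k\le\sigma'$. On this event, $\sigma'<\infty$ forces $|w(x(\sigma'))|\ge\delta$. By \eqref{eq:box}, Lemma \ref{lem:trap} applies to $h=\max(|w|^2-\delta^2/4,0)^3$, and it shows that such an exit has probability $O(1/n)$. So for large $n$ the process stays in $\mathcal B$ forever with positive probability. Its limit is then $v_S$. This proves Claim 2.

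\medskip
The two claims and Lemma \ref{lem:trace} give the equivalence in Theorem \ref{thm:super}(b). If $v$ is stable, then $d=0$ and $|W|=1$, so both sides of the equivalence hold. The last sentence of the theorem follows from Theorem \ref{thm:finite}(b), since a hyperbolic equilibrium is either stable or unstable.\qed

\section{Graphs: proof of Theorem \ref{thm:graph}}\label{sec:graph}

Let $\alpha>1$, and let $v\in\Lambda\cap\Sigma^\circ$ be an equilibrium that is not unstable. By \eqref{eq:jac}, $\alpha Q(v)\le\diag(v)$ as quadratic forms. For an edge $\{i,j\}$, write $s=v_i^\alpha+v_j^\alpha$, $p=v_i^\alpha/s$ and $q=v_j^\alpha/s$. By the equilibrium equations, the inequality reads
\begin{equation}\label{eq:form}
\alpha\sum_{\{i,j\}\in E}pq\,|\xi_i-\xi_j|^2\le\sum_{\{i,j\}\in E}\big(p|\xi_i|^2+q|\xi_j|^2\big).
\end{equation}
Summing over coordinates, we see that it also holds for vector-valued $\xi_i$.

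As in the vector colorings of \cite{KMS}, take a proper coloring of $G$ and place the $\chi$ colors at the vertices of a regular simplex. This gives unit vectors $\theta_i$ with $\langle\theta_i,\theta_j\rangle=-\rho$ on every edge, where $\rho=1/(\chi-1)$. Choose $\xi_i=\theta_i/v_i^\alpha$. On each edge,
\[
pq\,|\xi_i-\xi_j|^2=\frac{p^2+q^2+2\rho pq}{pqs^2}\,,\qquad p|\xi_i|^2+q|\xi_j|^2=\frac1{pqs^2}\,.
\]
Since $p+q=1$, \eqref{eq:form} becomes
\begin{equation}\label{eq:color}
\sum_{\{i,j\}\in E}\frac1{pqs^2}\left[\frac{\alpha(1+\rho)}2-1+\frac{\alpha(1-\rho)}2(p-q)^2\right]\le0.
\end{equation}
This is impossible if $\alpha>2/(1+\rho)=2-2/\chi$. For such $\alpha$ all equilibria in $\Sigma^\circ$ are unstable, and part (a) follows from Theorem \ref{thm:super}.

Now let $G$ be the complete graph on $m\ge3$ vertices, so that $\chi=m$. Let $u$ be the uniform measure, which is an equilibrium. By part (a), two cases remain.

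\medskip\noindent{\bf Case 1: $\alpha<2-2/m$.}
If $\alpha<1$, then $x(\infty)\in\Sigma^\circ$ by Section \ref{sec:dyn}. If $\alpha=1$, then $u\in\J$ by concavity of $L$, so $x(\infty)\in\J^\circ\subset\Sigma^\circ$. If $\alpha>1$, then by \eqref{eq:jac} the eigenvalues of $DF(u)$ are $-1$ and $-1+\frac{\alpha m}{2(m-1)}<0$. So $u$ is stable, and $\P[x(\infty)=u]>0$.

\medskip\noindent{\bf Case 2: $\alpha=2-2/m$.}
Since $\rho<1$, \eqref{eq:color} forces $p=q$ on every edge. Thus $u$ is the only candidate for a limit in $\Sigma^\circ$. By Theorem \ref{thm:super}, it is enough to show that its basin is contained in the union of the hyperplanes $\{x_i=x_j\}$.

These hyperplanes are invariant. Suppose that a solution outside them converges to $u$, and label the vertices so that $x_1<\cdots<x_m$. Put $\zeta_i=mx_i-1$ and $y_i=\log(1+\zeta_i)$. We have $x_i^\alpha/(x_i^\alpha+x_j^\alpha)=\frac12+\frac\alpha4(y_i-y_j)+O(|\zeta|^3)$. For our value of $\alpha$, this gives
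\[
\dot\zeta_i=-\zeta_i+y_i-\frac1m\sum_jy_j+O(|\zeta|^3).
\]
Hence $\dot\zeta_2-\dot\zeta_1=-\frac12(\zeta_2^2-\zeta_1^2)+O(|\zeta|^3)$. The left side is analytic in $\zeta$ and vanishes on $\{\zeta_1=\zeta_2\}$, so
\[
\dot\zeta_2-\dot\zeta_1=(\zeta_2-\zeta_1)\left[-\tfrac12(\zeta_1+\zeta_2)+O(|\zeta|^2)\right].
\]
From $\sum_i\zeta_i=0$ we get $(m-1)\zeta_2\le-\zeta_1$, and so $-(\zeta_1+\zeta_2)\ge\frac{m-2}{m-1}|\zeta_1|\ge c|\zeta|$. Thus the positive quantity $\zeta_2-\zeta_1$ is eventually increasing. This contradicts $\zeta\to0$.\qed

\begin{remark}\label{rem:critical}
In Case 2, the equilibrium $u$ is neither stable nor unstable, and it is not a possible limit. The opposite also happens. On the triangle with $\alpha=3$, let $v=(\frac12,\frac12,0)$. The trace on $\{1,2\}$ has hyperedges $\{1\},\{2\},\{1,2\}$, and there $r=x_1-x_2$ satisfies $\dot r=-8r^3/(3+9r^2)$; this vector field also appears in \cite{HHKR}. So $v$ is not hyperbolic, and $v_S$ is the only equilibrium of the trace. By Lemma \ref{lem:trace}, $\P[x(\infty)=v]>0$. Hence the exceptional exponents cannot be removed from the last sentence of Theorem \ref{thm:super}.
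\end{remark}

\section{A variant of the model}\label{sec:variants}

In a WARM process \cite{HHKR}, only one hyperedge acts at each step. It is drawn independently of the past, and it equals $A$ with probability $\lambda_A$. The equilibria are the solutions of \eqref{eq:weighted} in $\Sigma$. Conjecture 1 of \cite{HHKR} states that, for $\alpha>1$, the proportions converge almost surely to an equilibrium that is not unstable.

\begin{corollary}
Every WARM process with finitely many bins and $\alpha>1$ has finitely many equilibria, and its proportions converge almost surely to one of them.
\end{corollary}

\begin{proof}
For finiteness, apply Proposition \ref{prop:finite} to each trace. By \cite[Theorem 1(i)]{HHKR}, the accumulation points of the proportions almost surely form a connected set of equilibria. This set is therefore a point.
\end{proof}

The preprint of Basu and Bena\"im shows that each given unstable equilibrium is the limit with probability zero \cite[Theorem 4.7]{BB}. Their Remark 4.1 names uncountable sets of unstable equilibria as the remaining obstacle. By the corollary such sets do not exist, so the two results together give the full conjecture.

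\section{Further questions}

For $\alpha\in\mathcal E(H)$, Theorem \ref{thm:super} reduces the description of the limits to a question on the ODE, but not to a finite algebraic test. Our proof also gives no explicit bound on the size of $\mathcal E(H)$.

\begin{problem}
How many exceptional exponents can a graph with $m$ vertices have?
\end{problem}

The bound of Theorem \ref{thm:graph} is the best possible in terms of the chromatic number, but it need not be sharp for a given graph.

\begin{problem}
For a given graph, is the set of $\alpha$ with $\P[x(\infty)\in\Sigma^\circ]>0$ an interval? What is its supremum?
\end{problem}

For the classical P\'olya urn, the law in Theorem \ref{thm:linear} is a Dirichlet distribution.

\begin{problem}
For $\alpha=1$ and a general hypergraph, is the density of $x(\infty)$ smooth in the relative interior of $\J$?
\end{problem}

\begin{thebibliography}{99}
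\bibitem{Freedman} D. Freedman, \emph{Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product}, Ann. Probab. \textbf{1} (1973), 910--925.
\end{thebibliography}

\end{document}
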